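\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, mathtools, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclareMathOperator{\tr}{tr}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A gap for median eigenvalues of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that there is an absolute constant $c>0$ such that, for every $d\ge3$, the median eigenvalues of a connected graph of maximum degree at most $d$ are at most $\sqrt{d-1-c}$, unless it is the incidence graph of a projective plane of order $d-1$. The matching lower bound holds for triangle-free graphs, and more generally for graphs without a large windmill. This extends the exceptional role of the Heawood graph to every degree, with a gap that is optimal up to the value of $c$.
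\end{abstract}

\section{Introduction}

The \emph{median eigenvalues} of an $n$-vertex graph with adjacency eigenvalues $\la_1\ge\dots\ge\la_n$ are $\la_h$ and $\la_l$, where $h=\lfloor (n+1)/2\rfloor$ and $l=\lceil (n+1)/2\rceil$. Interest in them comes from the H\"uckel model in chemistry, where they give the energies of the highest occupied and the lowest unoccupied molecular orbitals.

For connected graphs of maximum degree at most $3$, Fowler and Pisanski \cite{FP} predicted that the median eigenvalues leave $[-1,1]$ in only finitely many cases. After Mohar \cite{M16} treated bipartite graphs, Acharya, Jeter and Jiang \cite{AJJ} proved that the only such case is the Heawood graph, the incidence graph of the projective plane of order $2$. Its median eigenvalues are $\pm\sqrt2$, so a gap separates it from all the others.

The incidence graph of a projective plane of order $d-1$ is $d$-regular and has median eigenvalues $\pm\sqrt{d-1}$. Mohar \cite{M15} conjectured that these values are extremal for maximum degree $d$. Acharya, Jiang and Zhang \cite{AJZ} proved that $\la_h\le\sqrt{d-1}$ for every $d\ge3$. They also proved that $\la_l\ge-\sqrt{d-1}$ when the graph is triangle-free, when $d-1$ is a square, or when $d\ge75$.

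For $d\ge4$, a gap below $\sqrt{d-1}$ has been established for two classes of graphs. Mohar and Tayfeh-Rezaie \cite{MT} obtained the bound $\sqrt{d-2}$ for connected \emph{bipartite} graphs other than these incidence graphs. Chen, Wang and Zhang \cite{CWZ} obtained $\la_h\le\sqrt{d-2}$ when the average degree is at most $(d-2)(d^2-2d+2)/(d^2-3d+5)$, and the matching lower bound when the graph is also triangle-free.

We establish a gap with no assumption on bipartiteness or on the average degree. A \emph{windmill with $k$ blades} consists of $k$ triangles that share one vertex and are otherwise disjoint.

\begin{theorem}\label{thm:main1}
  There exist absolute constants $c\in(0,1]$ and $C>0$ with the following property. Let $d\ge3$, and let $G$ be a connected graph of maximum degree at most $d$ that is not the incidence graph of a projective plane of order $d-1$.
  \begin{enumerate}[label=\textup{(\alph*)}]
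    \item The median eigenvalues of $G$ are at most $\sqrt{d-1-c}$.
    \item If no subgraph of $G$ is a windmill with $\max(1,\lceil d/2-C\sqrt d\,\rceil)$ blades, and in particular if $G$ is triangle-free, then the median eigenvalues of $G$ are at most $\sqrt{d-1-c}$ in absolute value.
  \end{enumerate}
\end{theorem}

The proof also controls a positive fraction of the spectrum around the medians. For Mohar's interval $[-\sqrt{d-1},\sqrt{d-1}]$ it gives the right order of this fraction, on both sides and with no hypothesis on triangles.

\begin{theorem}\label{thm:main2}
  There exist absolute constants $\eta>0$ and $d_0$ such that the following hold for every $d\ge3$ and every $n$-vertex graph $G$ of maximum degree at most $d$.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item Under the hypotheses of Theorem~\ref{thm:main1}(a), at most $(\tfrac12-\eta/d^3)n$ eigenvalues of $G$ exceed $\sqrt{d-1-c}$. Under those of Theorem~\ref{thm:main1}(b), the same bound holds for the number of eigenvalues less than $-\sqrt{d-1-c}$.
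    \item At most $(\tfrac12-\eta/d)n$ eigenvalues of $G$ exceed $\sqrt{d-1}$. If $d\ge d_0$, the same bound holds for the number of eigenvalues less than $-\sqrt{d-1}$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The gap in Theorem~\ref{thm:main1} has the right order: when $d-2$ is a prime power, a projective plane of order $d-2$ rules out every $c>1$. Our $c$ is small, so the results of \cite{AJJ,MT}, which have $c=1$, remain stronger for subcubic graphs and for bipartite graphs.

  Theorem~\ref{thm:main1}(b) is false without an extra hypothesis. As observed in \cite{AJZ}, the $5$-regular Cayley graph of $\mathbb Z/12\mathbb Z$ generated by $\{\pm3,\pm4,6\}$ has $\la_l=-2$.

  The order $1/d$ in Theorem~\ref{thm:main2}(b) is best possible. For a prime power $d$, the incidence graph of an affine plane of order $d$ minus a parallel class is $d$-regular on $n=2d^2$ vertices, and it has $d^2-d+1>(\tfrac12-\tfrac1{2d})n$ eigenvalues that are at least $\sqrt d$ (see \cite[Section~4]{DHK}).
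\end{remark}

\section{Proof ideas}

Throughout the paper, $d\ge3$, and $G$ is a graph of maximum degree at most $d$ on a set $V$ of $n$ vertices. We write $A$ for its adjacency matrix and $d_u$ for the degree of $u$, and we set
\[
  q=d-1,\qquad s=\sqrt q,\qquad m=d^2-q=q^2+q+1.
\]
The constants implicit in $\lesssim$ and $O(\cdot)$ are absolute; in particular they do not depend on $d$. To treat both ends of the spectrum at once, we fix $T\in\{A,-A\}$. Following \cite{AJJ}, we work with tails.

\begin{definition}[Tail and codegree matrix]
  For $c\in[0,1]$, the \emph{tail} $t_c$ is the number of eigenvalues of $T$ greater than $\sqrt{q-c}$. The \emph{codegree matrix} of $G$ is $M=T^2-qI$.
\end{definition}

For Theorem~\ref{thm:main1} we need $t_c<n/2$. For $u\ne v$, the entry $M_{uv}$ counts the common neighbors of $u$ and $v$, while $M_{uu}=1-(d-d_u)$. An eigenvalue $x\in[-d,d]$ of $T$ yields the eigenvalue
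\[
  y=y(x)=x^2-q\in[-q,m]
\]
of $M$, and the letter $y$ always has this meaning.

The incidence graph of a projective plane of order $q$ is $d$-regular, has no $4$-cycles, and has no eigenvalues other than $\pm s$ and $\pm d$. The next definition measures the failure of these three properties.

\begin{definition}[Defect]
  For $x\in[-d,d]$, let $\varphi(x)=(1-y/m)\min(\abs y,(x+s)^2)$. The \emph{defect} of a vertex $u$ is
  \[
    \omega(u)=\varphi(T)_{uu}+(d-d_u)+\frac1m\sum_{v\ne u}M_{uv}(M_{uv}-1),
  \]
  a sum of three nonnegative terms. The \emph{total defect} is $\Omega=\sum_u\omega(u)$.
\end{definition}

Our starting point is the moment argument of Acharya, Jiang and Zhang \cite[Section~2]{AJZ}, which builds on the use of the fourth moment by van Dam, Haemers and Koolen \cite{DHK}. Keeping track of the slack in that argument gives the following.

\begin{lemma}\label{lem:defect}
  Let $\nu$ be the number of negative eigenvalues of $M$, and let $\gamma=2s/(d(d+s))$. For every $c\in[0,1]$,
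  \[
    \Omega/7\le 4q(n/2-t_c)+7c\nu-\gamma\tr T^3.
  \]
\end{lemma}

The term $7c\nu$ is the price for lowering the threshold from $\sqrt q$ to $\sqrt{q-c}$. To absorb it we need $\nu\lesssim\Omega$. This cannot be read off eigenvalue by eigenvalue, since an eigenvalue slightly below $s$ contributes $1$ to $\nu$ and almost nothing to $\Omega$. We obtain it from a structural statement.

\begin{definition}[Plane decomposition]
  A \emph{plane decomposition} of $G$ consists of an \emph{exceptional set} $W\subseteq V$ and a partition of $V\setminus W$ into \emph{classes} of size at least $m/2$ such that, for all $u,v\notin W$ (possibly equal), $M_{uv}=1$ if $u$ and $v$ are in the same class, and $M_{uv}=0$ otherwise.
\end{definition}

Thus the neighborhoods of the vertices in a class have size $d$ and pairwise meet in exactly one vertex, like lines of a projective plane of order $q$.

\begin{proposition}\label{prop:inertia}
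  If $G$ has a plane decomposition with exceptional set $W$, then $M$ has at most $\abs W$ negative eigenvalues and at most $\abs W+2n/m$ positive eigenvalues.
\end{proposition}

\begin{proof}
  The principal submatrix of $M$ on $V\setminus W$ is a direct sum of at most $2n/m$ all-ones matrices. Apply the Cauchy interlacing theorem.
\end{proof}

The core of the paper is the following stability lemma. It is essential that the bound is linear in $\Omega$ and uniform in $d$.

\begin{lemma}\label{lem:decomposition}
  The graph $G$ has a plane decomposition whose exceptional set satisfies $\abs W\lesssim\Omega$.
\end{lemma}

Two counting lemmas account for the hypotheses of Theorem~\ref{thm:main1}. In both, $W$ is the exceptional set of a plane decomposition.

\begin{lemma}\label{lem:plane}
  If $G$ is connected and is not the incidence graph of a projective plane of order $q$, then $n\le m\abs W+2d\Omega$.
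\end{lemma}

\begin{lemma}\label{lem:windmill}
  If $G$ contains no windmill with $k$ blades, where $k\ge1$ and $2k-2<d$, then
  \[
    \tr A^3\lesssim\frac{d^2\abs W}{d-2k+2}+d(\abs W+\Omega).
  \]
\end{lemma}

These lemmas yield the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main1} assuming Lemmas~\ref{lem:defect}, \ref{lem:decomposition}, \ref{lem:plane} and~\ref{lem:windmill}]
  Take $T=A$ for (a), and $T=-A$ for the lower bound in (b). Let $W$ be given by Lemma~\ref{lem:decomposition}. By Proposition~\ref{prop:inertia} we have $\nu\le\abs W\lesssim\Omega$, so we can fix an absolute constant $c\in(0,1]$ with $7c\nu\le\Omega/28$.

  We next check that $-\gamma\tr T^3\le\Omega/28$. This is clear if $T=A$ or $G$ is triangle-free, because $\tr A^3$ is six times the number of triangles. In the remaining case, $G$ has no windmill with $k=\lceil d/2-C\sqrt d\,\rceil\ge2$ blades. Then $\sqrt d>2C$ and $d-2k+2>2C\sqrt d$. As $\gamma\le2d^{-3/2}$, Lemma~\ref{lem:windmill} gives $\gamma\tr A^3\lesssim\Omega/C$, and it suffices to take $C$ to be a large absolute constant.

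  Lemma~\ref{lem:defect} now gives $\Omega\le56q(n/2-t_c)$, and Lemma~\ref{lem:plane} gives $n\lesssim d^2\Omega$. Hence
  \begin{equation}\label{eq:main}
    n\lesssim d^3(n/2-t_c).
  \end{equation}
  In particular $t_c<n/2$, so the median eigenvalues of $T$ are at most $\sqrt{q-c}$.
\end{proof}

To prove Lemma~\ref{lem:decomposition}, we first group most vertices into classes according to their columns in $M$. The difference $b$ of two typical columns from one class is a sparse integer vector that approximately satisfies $b=-Tb/s$. Substituting this relation into itself returns nothing new, because $T^2$ acts roughly as $s^2$. We therefore make the second substitution only at the exceptional neighbors of a vertex $u$, and bound the other neighbors directly. Only a small fraction of the walks of length two from $u$ back to $u$ then survive, which forces $b_u=0$.

Section~\ref{sec:tools} collects elementary estimates. We prove Lemma~\ref{lem:defect} in Section~\ref{sec:defect}, Lemma~\ref{lem:decomposition} in Section~\ref{sec:decomposition}, and Lemmas~\ref{lem:plane} and~\ref{lem:windmill} in Section~\ref{sec:counting}. Theorem~\ref{thm:main2} is deduced in Section~\ref{sec:fraction}.

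\section{Other common tools}\label{sec:tools}

We write $e_u$ for the standard basis vectors, $\one_U$ for the indicator vector of $U\subseteq V$, and $I_U$ for the coordinate projection onto $U$. The symbol $\norm\cdot$ denotes the Euclidean norm or the operator norm, and $\norm\cdot_F$ denotes the Frobenius norm. For a nonnegative function $f$ on $[-d,d]$, let $\norm{p}_f=\ip{p,f(T)p}^{1/2}$. We often use that $\norm b_1\le\norm b^2$ for every integer vector $b$.

\begin{definition}[Inner and outer]
  A point $x\in[-d,d]$ is \emph{inner} if $\abs x\le\sqrt2\,s$, or equivalently $\abs y\le q$, and \emph{outer} otherwise. We also set $\psi(x)=\varphi(x)+y^2/m$.
\end{definition}

\begin{proposition}\label{prop:scalar}
  The following hold for $x\in[-d,d]$.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item If $x$ is inner, then $y^2\lesssim q\varphi$ and $\abs{(1+x/s)y}\lesssim\varphi$.
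    \item If $x$ is outer, then $0\le y(1-y/m)\le6\varphi$ and $0\le y\le6\psi$.
    \item In all cases, $y^2(m-y)\lesssim m^2\varphi$, $\ \abs{xy}\lesssim d(1+\psi)$, and $(1+x/s)^2y^2\lesssim\psi\cdot(\varphi+y^2/q)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The minimum in the definition of $\varphi$ equals $\abs y$ for $x\ge0$, and $(x+s)^2$ for $x\le0$.

  Let $x$ be inner. Then $1-y/m\ge1-q/m\ge5/7$. For $x\ge0$, part (a) follows from $\abs y\le q$ and $x\le\sqrt2\,s$. For $x\le0$, it follows from $\abs y\le(1+\sqrt2)s\abs{x+s}$. Part (a) in turn gives $y^2(m-y)\lesssim mq\varphi$, $\abs{xy}\lesssim q\sqrt\varphi$ and $(1+x/s)^2y^2\lesssim\varphi^2$, which imply (c).

  Let $x$ be outer. Then $(x+s)^2\ge(\abs x-s)^2=y(\abs x-s)/(\abs x+s)\ge y/6$, which gives (b). Part (c) follows from (b) together with $y\le m$, $\abs x\le d$ and $(1+x/s)^2\lesssim y/q$.
\end{proof}

Let $r_u=\sum_vM_{uv}$ be the row sums of $M$.

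\begin{proposition}\label{prop:rows}
  For every vertex $u$, we have $\sum_{v\ne u}M_{uv}\le m-1$, $\ r_u\le m$, and
  \[
    \norm{Me_u}^2/m\le\psi(T)_{uu}\le1+\omega(u).
  \]
  Moreover, $\sum_u(m-r_u)\le2d\Omega$.
\end{proposition}

\begin{proof}
  We have $\sum_{v\ne u}M_{uv}=\sum_{w\sim u}(d_w-1)\le dq=m-1$ and $M_{uu}\le1$. With $k=d-d_u$, we have $M_{uu}^2\le1+k^2\le1+mk$, and so
  \[
    \norm{Me_u}^2\le m+mk+\sum_{v\ne u}M_{uv}(M_{uv}-1).
  \]
  This gives the bound on $\psi(T)_{uu}=\varphi(T)_{uu}+\norm{Me_u}^2/m$. Finally, $\sum_u(m-r_u)=\sum_w(d^2-d_w^2)\le2d\sum_w(d-d_w)$.
\end{proof}

\section{Bounding the defect}\label{sec:defect}

Up to a positive factor, the polynomial $P$ below is the one used in \cite[Section~2]{AJZ}.

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
  Let $\beta=(d+2s)/(d(d+s)^2)$, and define
  \[
    P(x)=(x+s)^2-\beta y^2-\gamma(x+s)y=(x+s)^2(x+d)\left(\frac1{d+s}+\beta(s-x)\right).
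  \]

  We first bound $\tr P(T)$ from below. Since $s\le d/2$, we have $2d(d+s)\le3d^2\le4m$. Therefore
  \[
    1-\frac ym=\frac{(d-x)(d+x)}m\le\frac{4(d-\abs x)}{d+s}.
  \]
  \begin{enumerate}[label=(\arabic*)]
    \item If $-d\le x\le s$, then $P(x)\ge(x+s)^2(x+d)/(d+s)\ge\varphi(x)/4$.
    \item Suppose $0\le x\le s$. The function $(x+s)^2(x+d)/(d+s)$ equals $4q$ at $s$, and its derivative on $[0,s]$ is at most $4s+4q/(d+s)\le6s$. As $s(s-x)\le\abs y$ and $\varphi(x)\le2\abs y$, we get $P(x)\ge4q-6\abs y\ge4q+\varphi(x)/4-7\abs y$.
    \item Suppose $s\le x\le d$. Using $(d+2s)x+ds\le d(x+3s)$, we get
    \begin{align*}
      P(x)-4q&=(x-s)\left(x+3s-(x+s)^2\,\frac{(d+2s)x+ds}{d(d+s)^2}\right)\\
      &\ge(x-s)(x+3s)\left(1-\frac{(x+s)^2}{(d+s)^2}\right)\ge y\,\frac{d-x}{d+s}\ge\frac{\varphi(x)}4.
    \end{align*}
  \end{enumerate}
  Every eigenvalue of $T$ in $(\sqrt{q-c},s)$ has $-c<y<0$, so there are at most $\nu$ of them. Summing over the spectrum gives
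  \begin{equation}\label{eq:lower}
    \tr P(T)\ge4qt_c+\tfrac14\tr\varphi(T)-7c\nu.
  \end{equation}

  For the upper bound, note that $\beta m=1-\gamma s\ge1/2$. As $\tr T=0$, the definition of $P$ gives
  \[
    \tr P(T)=2qn+\beta(m\tr M-\tr M^2)-\gamma\tr T^3.
  \]
  Write $k_u=d-d_u$. From $M_{uu}=1-k_u$ and $\sum_u\sum_{v\ne u}M_{uv}=\sum_ud_u(d_u-1)$, we obtain
  \[
    m\tr M-\tr M^2=-\sum_uk_u(m-2d-1+2k_u)-\sum_u\sum_{v\ne u}M_{uv}(M_{uv}-1).
  \]
  If $k_u\ge1$, then $m-2d-1+2k_u\ge(d-1)(d-2)\ge2m/7$. Hence
  \[
    \tr P(T)\le2qn-\tfrac17(\Omega-\tr\varphi(T))-\gamma\tr T^3,
  \]
  and comparison with \eqref{eq:lower} finishes the proof.
\end{proof}

\section{Plane decompositions}\label{sec:decomposition}

In this section $\eps>0$ is a sufficiently small absolute constant. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $\eps$, whereas those in $\lesssim_\eps$ may depend on $\eps$ only.

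\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
  We construct sets $U_0\supseteq U_1\supseteq U_2$ whose complements $W_i=V\setminus U_i$ satisfy $\abs{W_i}\lesssim_\eps\Omega$. The exceptional set will be $W_2$.

  Consider the nonnegative quantity
  \[
    \omega'(u)=\frac{m-r_u}m+\frac1{m^2}\sum_vM_{uv}\norm{Me_u-Me_v}^2.
  \]
  By Propositions~\ref{prop:scalar}(c) and~\ref{prop:rows},
  \[
    \sum_{u,v}M_{uv}\norm{Me_u-Me_v}^2=2\sum_ur_u(M^2)_{uu}-2\tr M^3\le2\tr\bigl(M^2(mI-M)\bigr)\lesssim m^2\Omega,
  \]
  and so $\sum_u\omega'(u)\lesssim\Omega$. Let $U_0=\{u:\omega(u)+\omega'(u)\le\eps^2\}$. Then $\abs{W_0}\lesssim_\eps\Omega$. Every $u\in U_0$ has degree $d$, so $M_{uu}=1$ and $Me_u$ is a nonnegative integer vector.

  \begin{claim}\label{claim:classes}
    There is a partition of $U_0$ into classes with the following properties. Here $J_{uv}=1$ if $u$ and $v$ are in the same class, and $J_{uv}=0$ otherwise.
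    \begin{enumerate}[label=(\alph*)]
      \item For all $u,v\in U_0$, we have $(M^2)_{uv}/m=J_{uv}+O(\sqrt\eps)$.
      \item For every $U\subseteq U_0$, at most $4\abs{V\setminus U}$ vertices of $U$ lie in classes that have fewer than $m/2$ vertices in $U$.
    \end{enumerate}
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:classes}]
    For $u\in U_0$, let
    \[
      S_u=\{v\in V: M_{uv}\ge1\text{ and }\norm{Me_u-Me_v}^2\le\eps m\},
    \]
    and note that $u\in S_u$. The bound on $\omega'(u)$ gives $\sum_{v\notin S_u}M_{uv}\le\eps m$. Hence
    \[
      \norm{Me_u-\one_{S_u}}^2\le\sum_{v\ne u}M_{uv}(M_{uv}-1)+\sum_{v\notin S_u}M_{uv}\le2\eps m.
    \]
    Also $(1-\eps^2)m\le r_u\le\norm{Me_u}^2\le(1+\eps^2)m$, and so $\abs{S_u}=(1+O(\sqrt\eps))m$.

    Call $u,v\in U_0$ related if $S_u\cap S_v\ne\varnothing$. If they are related, then $\norm{Me_u-Me_v}\le2\sqrt{\eps m}$, and so $(M^2)_{uv}=\ip{Me_u,Me_v}=(1+O(\sqrt\eps))m$. If they are not, then $\ip{\one_{S_u},\one_{S_v}}=0$, so $(M^2)_{uv}=O(\sqrt\eps)m$ and $\norm{Me_u-Me_v}\ge\sqrt m$. By the triangle inequality, being related is an equivalence relation, and its classes satisfy (a).

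    For (b), observe that $S_u\cap U_0$ is contained in the class of $u$. If this class has fewer than $m/2$ vertices in $U$, then $\abs{S_u\setminus U}\ge m/4$. By Proposition~\ref{prop:rows}, each vertex belongs to at most $m$ of the sets $S_u$, and (b) follows by double counting.
  \end{proof}

  We refer to deleting the vertices described in Claim~\ref{claim:classes}(b) as \emph{pruning} $U$. Every class that meets the pruned set does so in at least $m/2$ vertices.

  Define a symmetric integer matrix $B$ by $B_{uv}=M_{uv}-J_{uv}$ for $u,v\in U_0$, and $B_{uv}=0$ otherwise. Our goal is to make $B$ vanish on $U_2\times U_2$.

  \begin{claim}\label{claim:sparse}
    We have $\norm B_F^2\lesssim q\Omega$, and $\norm{Be_v}_1\le\eps q$ for every $v$. In particular, $\norm B\le q$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:sparse}]
    Split $M-M^2/m=F+K$ according to the inner and the outer eigenvalues of $T$. Proposition~\ref{prop:scalar} gives $\norm{Fe_v}^2\lesssim q\omega(v)$ and $0\preceq K\preceq6\varphi(T)$. For $u,v\in U_0$ we thus have $\abs{K_{uv}}\le\sqrt{K_{uu}K_{vv}}\le6\eps^2$, and Claim~\ref{claim:classes}(a) yields $\abs{B_{uv}-F_{uv}}\le1/2$. Since $B_{uv}$ is an integer, $\abs{B_{uv}}\le2\abs{F_{uv}}$. Therefore, for $v\in U_0$,
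    \[
      \norm{Be_v}_1\le\norm{Be_v}^2\lesssim q\omega(v)\le\eps^2q.\qedhere
    \]
  \end{proof}

  Let $\Pi$ be the orthogonal projection onto the space of vectors that are supported on $U_0$ and sum to zero on every class. Then $I_{U_0}M\Pi=B\Pi$, so $\norm{\Pi M\Pi}\le q$ and
  \begin{equation}\label{eq:TPi}
    \norm{T\Pi}^2=\norm{\Pi(M+qI)\Pi}\le2q.
  \end{equation}

  \begin{claim}\label{claim:columns}
    We have $\norm{M\Pi}_F^2\lesssim_\eps q\Omega$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:columns}]
    Claim~\ref{claim:sparse} handles the rows in $U_0$. For the rows in $W_0$, split $M=M_{\mathrm{in}}+M_{\mathrm{out}}$ according to the inner and the outer eigenvalues of $T$. We have $\norm{M_{\mathrm{in}}}\le q$, and Proposition~\ref{prop:scalar} gives $\norm{M_{\mathrm{in}}}_F^2\lesssim q\Omega$ and $0\preceq M_{\mathrm{out}}\preceq6\psi(T)$. Since $\norm{M_{\mathrm{out}}^{1/2}\Pi}^2=\norm{\Pi(M-M_{\mathrm{in}})\Pi}\le2q$, Proposition~\ref{prop:rows} gives
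    \[
      \norm{I_{W_0}M_{\mathrm{out}}\Pi}_F^2\le2q\norm{I_{W_0}M_{\mathrm{out}}^{1/2}}_F^2\le12q\sum_{w\in W_0}\psi(T)_{ww}\le12q(\abs{W_0}+\Omega).\qedhere
    \]
  \end{proof}

  Let $U_1$ be obtained by pruning the set of $v\in U_0$ that satisfy
  \begin{equation}\label{eq:U1}
    \norm{\Pi e_v}_\varphi\le\eps\quad\text{and}\quad\norm{M\Pi e_v}\le\eps s.
  \end{equation}
  Since $\sum_v\norm{\Pi e_v}_\varphi^2\le\tr\varphi(T)\le\Omega$, Claims~\ref{claim:classes}(b) and~\ref{claim:columns} give $\abs{W_1}\lesssim_\eps\Omega$.

  \begin{claim}\label{claim:b}
    For every $v\in U_1$, there is $v'\in U_1$ in the class of $v$ such that the vectors $b=M(e_v-e_{v'})$ and $z=b+Tb/s$ have the following properties.
    \begin{enumerate}[label=(\alph*)]
      \item $I_{U_0}b=Be_v-Be_{v'}$, and $b_u=B_{uv}$ whenever $B_{uv}\ne0$.
      \item $\norm b\le2\eps s$ and $\norm b_1\le4\eps^2q$.
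      \item $\abs{\ip{p,z}}\lesssim\eps\norm p_\psi$ for every vector $p$. In particular, $\abs{z_u}\lesssim\eps$ for every $u\in U_0$.
    \end{enumerate}
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:b}]
    By Claim~\ref{claim:sparse}, the supports of $Be_v$ and $Be_{v'}$ meet for at most $(\eps q)^2<m/2$ vertices $v'$. So we can choose $v'\in U_1$ in the class of $v$ for which they are disjoint, and (a) follows.

    Put $f=e_v-e_{v'}=\Pi e_v-\Pi e_{v'}$. By \eqref{eq:U1}, $\norm f_\varphi\le2\eps$ and $\norm{Mf}\le2\eps s$. This gives (b), because $b=Mf$ is an integer vector.

    Finally, $z=(I+T/s)Mf$. Expanding in an orthonormal eigenbasis of $T$, and using Proposition~\ref{prop:scalar}(c) and the Cauchy--Schwarz inequality, we get
    \[
      \abs{\ip{p,z}}\lesssim\norm p_\psi\bigl(\norm f_\varphi^2+\norm{Mf}^2/q\bigr)^{1/2}\lesssim\eps\norm p_\psi.
    \]
    For $u\in U_0$, Proposition~\ref{prop:rows} gives $\norm{e_u}_\psi^2\le2$.
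  \end{proof}

  Within $U_1$, this improves the column bound of Claim~\ref{claim:sparse} from order $q$ to order $\sqrt q$.

  \begin{claim}\label{claim:sparser}
    For every $v\in U_1$, we have $\norm{I_{U_1}Be_v}_1\le16\eps^2s$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:sparser}]
    Choose $v\in U_1$ to maximize $k=\norm{I_{U_1}Be_v}_1$, and take $b$ and $z$ from Claim~\ref{claim:b}. Let $S=\{u\in U_1:B_{uv}\ne0\}$, so that $\abs S\le k$, and let $a_w$ be the number of neighbors of $w$ in $S$. By the maximality of $k$,
    \[
      \sum_wa_w(a_w-1)=\sum_{\substack{u,u'\in S\\u\ne u'}}M_{uu'}\le\abs S^2+\abs Sk\le2k^2.
    \]
    For $u\in S$, the entry $b_u=B_{uv}$ is a nonzero integer and $\abs{z_u}\le1/2$, so $\abs{(Tb)_u}=s\abs{z_u-b_u}\ge s\abs{b_u}/2$. Sum over $u\in S$, and use $a_w\le1+\sqrt{a_w(a_w-1)}$ and the Cauchy--Schwarz inequality:
    \[
      \frac{sk}2\le\sum_wa_w\abs{b_w}\le\norm b_1+\sqrt2\,k\norm b\le4\eps^2q+3\eps sk.
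    \]
    As $3\eps\le1/4$, the claim follows.
  \end{proof}

  Let $U_2$ be obtained by pruning the set of $u\in U_1$ that have at most $\eps q$ neighbors in $W_1$ and satisfy $\norm{I_{W_1}T\Pi e_u}_\psi\le s$. At most $d\abs{W_1}/(\eps q)$ vertices fail the first condition. For the second, \eqref{eq:TPi} and Proposition~\ref{prop:rows} give
  \[
    \sum_u\norm{I_{W_1}T\Pi e_u}_\psi^2=\norm{\psi(T)^{1/2}I_{W_1}T\Pi}_F^2\le2q\sum_{w\in W_1}\psi(T)_{ww}\le2q(\abs{W_1}+\Omega).
  \]
  Together with Claim~\ref{claim:classes}(b), this shows that $\abs{W_2}\lesssim_\eps\Omega$.

  \begin{claim}\label{claim:zero}
    For all $u,v\in U_2$, we have $B_{uv}=0$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:zero}]
    Suppose $B_{uv}\ne0$, and take $b$ and $z$ from Claim~\ref{claim:b} applied to $v$. Then $\abs{b_u}\ge1$. As $\norm b_1<m/2$, there is $u'\in U_2$ in the class of $u$ with $b_{u'}=0$. Put
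    \[
      p=e_u-e_{u'}=\Pi e_u-\Pi e_{u'}\quad\text{and}\quad g=I_{W_1}Tp/s,
    \]
    so that $\norm g_\psi\le2$. Substituting $b=z-Tb/s$ twice, we obtain
    \begin{align}
      b_u=\ip{p,b}&=\ip{p,z}-\frac1s\ip{Tp,I_{U_1}b}-\ip{g,b}\notag\\
      &=\ip{p,z}-\frac1s\ip{Tp,I_{U_1}b}-\ip{g,z}+\frac1q\ip{AI_{W_1}Ap,b}.\label{eq:twostep}
    \end{align}
    The first and third terms of \eqref{eq:twostep} are $O(\eps)$ by Claim~\ref{claim:b}(c). The entries of $Tp$ lie in $\{0,\pm1\}$, so the second term is at most $32\eps^2$ in absolute value by Claims~\ref{claim:b}(a) and~\ref{claim:sparser}.

    For the last term, let $a\in\{u,u'\}$, and let $X$ be the class of $a$. Then $Me_a=M\Pi e_a+M\one_X/\abs X$. Since $\abs X\ge m/2$, Proposition~\ref{prop:rows} shows that the entries of $M\one_X/\abs X$ lie in $[0,2]$. By \eqref{eq:U1} and Claim~\ref{claim:b}(b),
    \[
      \sum_wM_{aw}\abs{b_w}\le\norm{M\Pi e_a}\norm b+2\norm b_1\le10\eps^2q.
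    \]
    The entry $(AI_{W_1}A)_{aw}$ counts the walks of length two from $a$ to $w$ whose middle vertex is in $W_1$. It is at most $M_{aw}$ when $w\ne a$, and at most $\eps q$ when $w=a$. As $b_{u'}=0$, the last term of \eqref{eq:twostep} is at most $\eps\abs{b_u}+20\eps^2$ in absolute value. Altogether $(1-\eps)\abs{b_u}=O(\eps)$, which contradicts $\abs{b_u}\ge1$.
  \end{proof}

  By Claim~\ref{claim:zero}, the nonempty intersections of the classes with $U_2$ form a plane decomposition with exceptional set $W_2$. Since $\eps$ is an absolute constant, $\abs{W_2}\lesssim\Omega$.
\end{proof}

\section{Planes and windmills}\label{sec:counting}

As in the equality case of \cite[Theorem~1]{DHK}, we use the friendship theorem of Erd\H os, R\'enyi and S\'os \cite{ERS}: if every two distinct vertices of a finite graph have exactly one common neighbor, then some vertex is adjacent to all the others.

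\begin{proof}[Proof of Lemma~\ref{lem:plane}]
  Suppose that some class $X$ has at least $m$ vertices. For $u\in X$,
  \[
    m-1\le\abs X-1\le\sum_{v\ne u}M_{uv}=\sum_{w\sim u}(d_w-1)\le m-1,
  \]
  so equality holds throughout. Hence $\abs X=m$, and every vertex in the set $Y$ of neighbors of vertices of $X$ has $d$ neighbors, all in $X$. Both $X\cup Y$ and $X\cap Y$ are thus closed under taking neighbors. As $G$ is connected, $X\cup Y=V$, and $X\cap Y$ is either $V$ or empty.

  The first alternative contradicts the friendship theorem, because $d<m-1$. In the second, $G$ is the incidence graph of a symmetric $2$-$(m,d,1)$ design, that is, of a projective plane of order $q$. This is excluded by hypothesis.

  Every class therefore has at most $m-1$ vertices, and every $u\notin W$ satisfies
  \[
    1\le(m-r_u)+\sum_{w\in W}M_{uw}.
  \]
  Summing over $u\notin W$ and using Proposition~\ref{prop:rows}, we get $n-\abs W\le2d\Omega+(m-1)\abs W$.
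\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:windmill}]
  Let $R$ be the set of vertices outside $W$ that have a neighbor in their own class. Take $u\in R$, with neighborhood $N(u)$. Any two vertices of $N(u)\setminus W$ have the common neighbor $u$, so they all lie in one class, which must be the class of $u$. Each of them therefore has exactly one neighbor in $N(u)$, and no two of them have a common neighbor other than $u$. It follows that the edges of $G[N(u)]$ that meet $N(u)\setminus W$ form a matching covering $N(u)\setminus W$.

  This matching has at most $k-1$ edges, so $u$ has at least $d-2k+2$ neighbors in $W$. Thus $\abs R\le d\abs W/(d-2k+2)$. Separating the edges that meet $W$, we get
  \[
    \tr A^3=\sum_u\sum_{v\sim u}M_{uv}\le d\abs R+2\sum_{w\in W}(AM)_{ww}.
  \]
  Finally, Propositions~\ref{prop:scalar}(c) and~\ref{prop:rows} show that, in any graph of maximum degree at most $d$, every vertex $w$ satisfies
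  \begin{equation}\label{eq:triangles}
    (A^3)_{ww}=(AM)_{ww}=\abs{(TM)_{ww}}\lesssim d(1+\omega(w)).
  \end{equation}
  Summing \eqref{eq:triangles} over $W$ completes the proof.
\end{proof}

\section{Positive fraction}\label{sec:fraction}

So far we have used only the bound on negative eigenvalues in Proposition~\ref{prop:inertia}. The bound on positive eigenvalues gives the sharp order in Theorem~\ref{thm:main2}(b).

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
  Part (a) is \eqref{eq:main}. For (b), every eigenvalue of $T$ greater than $s$ yields a positive eigenvalue of $M$. Since $m\ge7$, Proposition~\ref{prop:inertia} and Lemma~\ref{lem:decomposition} provide an absolute constant $L>0$ such that
  \begin{equation}\label{eq:t0}
    n/2-t_0\ge3n/14-L\Omega.
  \end{equation}

  Apply Lemma~\ref{lem:defect} with $c=0$. If $T=A$, it gives $\Omega\le28q(n/2-t_0)$. If $T=-A$, then summing \eqref{eq:triangles} over $V$ gives $-\gamma\tr T^3\lesssim(n+\Omega)/\sqrt d$. In the latter case assume that $d\ge d_0$, where $d_0$ is a large absolute constant. In both cases we conclude that
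  \[
    \Omega\le56q(n/2-t_0)+\frac n{14L}.
  \]
  Substituting this into \eqref{eq:t0}, we obtain $(1+56Lq)(n/2-t_0)\ge n/7$.
\end{proof}

\section{Further remarks}

The ideal extension of \cite{AJJ} would place the median eigenvalues of every connected graph of maximum degree at most $d$, other than the incidence graphs of projective planes of order $d-1$, in $[-\sqrt{d-2},\sqrt{d-2}]$. This is conjectured for $d=4$ in \cite{AJZ}, and it fails for $d=5$ because of the $12$-vertex graph in the introduction. Theorem~\ref{thm:main1} falls short of it in two respects.

The first is the value of $c$, which is governed by the constant in Lemma~\ref{lem:decomposition}. Our argument needs most vertices to have small defect, and it does not reach $c=1$.

\begin{problem}
  Does Theorem~\ref{thm:main1} hold with $c=1$?
\end{problem}

The second is the hypothesis on windmills, which we have not been able to remove for large $d$. Any further exception must be highly structured. Indeed, suppose that $d$ is large and $\la_l<-\sqrt{d-1-c}$. For $T=-A$, Lemma~\ref{lem:defect}, the choice of $c$ and \eqref{eq:triangles} give $\Omega\lesssim n/\sqrt d$. So all but $O(n/\sqrt d)$ vertices lie in the classes of a plane decomposition, and by Proposition~\ref{prop:inertia} all but $O(n/\sqrt d)$ eigenvalues equal $\pm\sqrt{d-1}$.

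The polarity graphs of \cite{ERS}, defined for prime powers $q$, show how little room there is. With their $d$ loops, their eigenvalues are $d$ and $\pm s$, the last two with multiplicity $(m-1)/2$ each. Deleting the loops increases no eigenvalue. The resulting $m$-vertex graph thus has at least $(m-1)/2$ eigenvalues that are at most $-\sqrt{d-1}$, while $(m+1)/2$ would make it an exception.

\begin{problem}
  Does Theorem~\ref{thm:main1}(b) hold without the hypothesis on windmills for all sufficiently large $d$?
\end{problem}

\end{document}
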